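\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Kolmogorov's inequality for the Laplacian]{The best constant in Kolmogorov's inequality for powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolmogorov found the sharp bound for an intermediate derivative of a function on $\R$ in terms of the suprema of the function and of a higher derivative. We solve the corresponding problem for $\Delta^k$ and $\Delta^m$ on $\R^n$, for all $n\ge2$ and $0<k<m$. The best constant is the decreasing limit of numbers given by finite systems of elementary equations, and one radial perfect spline is extremal for all $k$. For $k=1$, $m=2$ the constant equals $2\sqrt{n/(n+2)}$ if and only if $n\ge5$. Whereas Kolmogorov's constants are bounded, ours have the order $\min(k,m-k)^{(n-1)/2}$, and we find their asymptotics in closed form. Stechkin's problem for $\Delta^k$ is solved as a consequence.
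\end{abstract}
\maketitle

\section{Introduction}

Extending inequalities of Landau and Hadamard, Kolmogorov \cite{Kol} obtained the following result. Throughout, $\|\cdot\|$ is the $L^\infty$-norm.

\begin{theorem}[Kolmogorov]
Let $0<k<m$ be integers and let $\mathcal F_j=\frac4\pi\sum_{l\ge0}\big(\frac{(-1)^l}{2l+1}\big)^{j+1}$. If $f$ and $f^{(m)}$ are bounded on $\R$, then
\[
\|f^{(k)}\|\le \mathcal F_{m-k}\,\mathcal F_m^{k/m-1}\,\|f\|^{1-k/m}\|f^{(m)}\|^{k/m}.
\]
The Euler spline of degree $m$ gives equality for all $k$.
\end{theorem}

These constants lie between $1$ and $\pi/2$. On the half-line the best constants $C^+(k,m)$ were determined by Schoenberg and Cavaretta \cite{SC}. They are not given by a closed formula, but as limits of numbers attached to equioscillating splines.

This paper concerns the same question for the Laplacian on $\R^n$, $n\ge2$. Let $W^m$ be the space of real $f\in L^\infty(\R^n)$ with $\Delta^mf\in L^\infty(\R^n)$. The problem is to find the least constant $K=K_n(k,m)$ such that
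\begin{equation}\label{main}
\|\Delta^kf\|\le K\,\|f\|^{1-\theta}\,\|\Delta^mf\|^{\theta}\quad\text{for all }f\in W^m,\qquad\text{where }\theta=k/m.
\end{equation}
Inequalities of this kind were studied by Ditzian \cite{Dit}. Since $\Delta$ generates a contraction semigroup, a theorem of Certain and Kurtz \cite{CK} gives $K_n(k,m)\le C^+(k,m)$. In the first case Kounchev \cite{Kou} proved
\begin{equation}\label{kounchev}
K_n(1,2)\le2\sqrt{\frac n{n+2}}.
\end{equation}
Koshelev obtained close two-sided estimates for this case \cite{Kos1,Kos2}, and solved the related problem of maximizing $\Delta f$ at the centre of a ball \cite{Kos3}. Sharp inequalities are also known for Riesz derivatives of order less than two in terms of $\|f\|$ and $\|\Delta f\|$; see \cite{BPP}. To our knowledge the best constant in \eqref{main}, and its growth in $k$ and $m$, have remained undetermined.

Our first result settles the problem in the sense in which \cite{SC} settles it on the half-line. We write radial functions as functions of $r=|x|$. Let $N\ge0$. A \emph{Chebyshev polyspline of index $N$} is a radial function $E$ on a ball $|x|\le R$ such that
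\begin{enumerate}
\item[(a)] $\Delta^mE$ is a step function of $r$ with values $\pm1$ and at most $N$ jumps;
\item[(b)] $|E|\le1$, and $E(r_i)=(-1)^i$ at some points $0\le r_0<\dots<r_{m+N}\le R$.
\end{enumerate}
Finding $E$ amounts to solving $2(m+N)$ elementary equations in as many unknowns (see Section \ref{sec-cheb}).

\begin{theorem}\label{thm-exact}
Let $n,m\ge2$.
\begin{enumerate}
\item[(i)] For each $N\ge0$ there is a Chebyshev polyspline $E_N$ of index $N$. Its radius $R_N$ and the numbers $\kappa_N(k)=(-\Delta)^kE_N(0)$, $0<k<m$, do not depend on the choice of $E_N$.
\item[(ii)] The sequence $\kappa_N(k)$ is nonincreasing, and
\[
0\le\kappa_N(k)-K_n(k,m)\le \frac{C_{n,m}}{N+1}.
\]
\item[(iii)] A subsequence of $E_N$ converges to a radial $E\in W^m$ such that $\|E\|=1$, $\Delta^mE$ is a step function of $r$ with values $\pm1$ and locally finitely many jumps, and $(-\Delta)^kE(0)=K_n(k,m)$ for all $0<k<m$.
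\end{enumerate}
\end{theorem}

Stechkin's problem \cite{Stech} asks for the quantity
\[
\mathcal E(M)=\inf_{\|T\|\le M}\ \sup\big\{\|(-\Delta)^kf-Tf\|: f\in W^m,\ \|\Delta^mf\|\le1\big\},
\]
where $T$ runs over the bounded operators on $L^\infty(\R^n)$, and for an optimal $T$. Let $\mathcal M_tf(x)$ be the mean of $f$ over the sphere of centre $x$ and radius $t\ge0$.

\begin{corollary}\label{cor-stechkin}
With $K=K_n(k,m)$, we have $\mathcal E(M)=\theta K^{1/\theta}\big((1-\theta)/M\big)^{(1-\theta)/\theta}$ for all $M>0$. The infimum is attained by an operator $\sum_ia_i\mathcal M_{t_i}$, where $\sum_i|a_i|=M$ and the radii $t_i$ have no finite accumulation point.
\end{corollary}

The bound \eqref{kounchev} is the number $\kappa_0(1)$ for $m=2$. Whether it is sharp turns out to depend on the dimension. Below $(a)_j=a(a+1)\cdots(a+j-1)$.

\begin{theorem}\label{thm-dim}
\begin{enumerate}
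\item[(i)] The numbers
\[
\widetilde K_n(k,m)=\frac{((n/2)_m)^{k/m}}{(n/2)_k}\,K_n(k,m)
\]
are nondecreasing in $n\ge 2$ and tend to $C^+(k,m)$.
\item[(ii)] $K_n(1,2)=2\sqrt{n/(n+2)}$ if and only if $n\ge5$.
\end{enumerate}
\end{theorem}

For large orders the answer is explicit in every dimension.

\begin{theorem}\label{thm-asym}
Fix $n\ge2$. As $\min(k,m-k)\to\infty$, with no restriction on $\theta=k/m$,
\[
K_n(k,m)=(1+o(1))\,\frac{\sqrt\pi}{\Gamma(\frac n2)}\Big(\frac4\pi\Big)^{\theta}
\left(2m\,\frac{\Gamma(1-\frac\theta2)\,\Gamma(\frac{1+\theta}2)}{\Gamma(\frac\theta2)\,\Gamma(\frac{1-\theta}2)}\right)^{\frac{n-1}2}.
\]
Moreover $K_n(k,m)\asymp\min(k,m-k)^{(n-1)/2}$ for all $0<k<m$, with constants depending only on $n$.
\end{theorem}

For $n=1$ the formula reduces to $(4/\pi)^\theta$, in agreement with Kolmogorov's theorem.

All the proofs begin by translating and averaging over rotations, which leaves a problem in one variable. For Theorem \ref{thm-exact} we then adapt the classical methods for perfect splines, namely Borsuk's theorem and the counting of sign changes \cite{SC,Kar,Pin}. Theorem \ref{thm-asym} needs a different argument. Bounds on powers of $\Delta$ far below and far above $\Delta^k$ force the spectrum of $\Delta^kf$ towards the unit sphere. This is the mechanism in the theorems of Roe \cite{Roe} and Strichartz \cite{Str}. Near that sphere a radial function is a slowly modulated wave, and a power of $\Delta$ shifts its amplitude in the imaginary direction. One is led to an extremal problem for holomorphic functions in a strip, which is solved by a quotient of Gamma functions.

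\section{Notation and Preliminaries}

We assume $n\ge2$ throughout. The letters $C,c$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

By interior elliptic regularity, if $f$ and $\Delta^mf$ are bounded by $1$ on a ball of radius $2$, then $f$ is bounded in $C^{2m-1,1/2}$ on the concentric ball of radius $1$, by a constant depending only on $n$ and $m$. Let
\[
\mathcal B=\{f\in W^m: f\text{ is radial},\ \|f\|\le1,\ \|\Delta^mf\|\le1\}.
\]
Inequality \eqref{main} is invariant under translations, dilations and multiplication by scalars. Averaging over $O(n)$ preserves $\Delta^kf(0)$ and does not increase $\|f\|$ or $\|\Delta^mf\|$. Hence
\begin{equation}\label{radial}
K_n(k,m)=\max_{f\in\mathcal B}\,(-\Delta)^kf(0),
\end{equation}
where the maximum exists by the interior estimate. The function $\cos x_1$ shows that $K_n(k,m)\ge1$.

On radial functions $\Delta$ acts as $L=r^{1-n}\partial_r\,r^{n-1}\partial_r$. A right inverse of $L$ is
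\[
Jh(r)=\int_0^rt^{1-n}\int_0^ts^{n-1}h(s)\,ds\,dt.
\]
Its kernel is locally bounded, and is positive for $0<s<r$. Put
\[
\V(R)=\{p(r^2)+J^mh:\ p\text{ a polynomial of degree}<m,\ h\in L^\infty(0,R)\}.
\]
A radial solution of $\Delta^mf=0$ in a ball is a polynomial in $r^2$ of degree less than $m$. So $\V(R)$ is the space of radial functions on $|x|\le R$ for which $\Delta^mf$ is bounded. Bounded solutions of $Lu=0$ on $(0,R)$ are constant. Therefore $\V(R)$ is also the space of $f\in W^{2m,\infty}_{\rm loc}(0,R)$ for which $f,Lf,\dots,L^mf$ are bounded.

Let $\alpha=(n-1)/2$, and let $\phi(r)$ be the mean of $e^{ir\omega_1}$ over $\omega\in S^{n-1}$. Then $-L\phi=\phi$ and $\phi(0)=1$. The standard asymptotics of Bessel functions \cite{SW} give $|\phi^{(j)}(r)|\le C_j(1+r)^{-\alpha}$ and, as $r\to\infty$,
\begin{equation}\label{bessel}
\phi(r)=Ar^{-\alpha}\big(\re e(r)+O(1/r)\big),\qquad e(r)=e^{i(r-\pi\alpha/2)},\quad A=\frac{2^\alpha\,\Gamma(n/2)}{\sqrt\pi}.
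\end{equation}
We note that $(2\pi)^{1-n}|S^{n-1}|^2=4/A^2$.

For a multiplier $\psi(\xi)$, let $\|\psi\|_*$ be the $L^1$-norm of the kernel of $\psi(D)$. This norm is invariant under dilations, and $\|\psi\|_*\le C\|\psi\|_{H^n}$. Fix a radial $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le3/2$ and to $0$ for $|\xi|\ge2$. A dyadic decomposition gives
\begin{equation}\label{eps}
\varepsilon_j:=\big\||\xi|^{-2j}(1-\chi(\xi))\big\|_*\le Cj^n(3/2)^{-2j},\qquad j\ge1.
\end{equation}

\section{The best constant for arbitrary orders}

In this section constants may depend on $n$ and $m$.

\subsection{Chebyshev polysplines}\label{sec-cheb}
We say that a function $g$ on $[0,R]$ \emph{has pattern $q$} if $(-1)^ig(y_i)>0$ at some points $y_0<\dots<y_q$. Note that the first sign is prescribed.

\begin{lemma}\label{rolle}
Let $g\in\V(R)$, $0\le j<m$ and $q\ge1$. If $(-\Delta)^jg$ has pattern $q$, then $(-\Delta)^{j+1}g$ has pattern $q-1$, at points of $(0,R)$ outside any given null set.
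\end{lemma}

\begin{proof}
Let $u=(-\Delta)^jg$ and $v=-r^{n-1}u'$. By the mean value theorem there are $z_i\in(y_i,y_{i+1})$ with $(-1)^iv(z_i)>0$, $0\le i<q$. Put $z_{-1}=0$. Since $v(0)=0$,
\[
(-1)^i\int_{z_{i-1}}^{z_i}(-Lu)\,r^{n-1}dr=(-1)^i\big(v(z_i)-v(z_{i-1})\big)>0,\qquad0\le i<q.
\]
So $(-1)^i(-Lu)>0$ on a subset of $(z_{i-1},z_i)$ of positive measure.
\end{proof}

Let $E$ be a Chebyshev polyspline of index $N$. By the lemma, $(-\Delta)^mE$ has pattern $N$. Thus it has exactly $N$ jumps and equals $+1$ near $0$. It follows that
\begin{equation}\label{nopattern}
-(-\Delta)^mE\ \text{ does not have pattern }N.
\end{equation}

\begin{lemma}\label{exist}
Chebyshev polysplines of every index $N\ge0$ exist.
\end{lemma}

\begin{proof}
For $\xi\in\R^{N+1}$ with $\sum|\xi_i|=1$, divide $[0,1]$ into consecutive intervals of lengths $|\xi_i|$, and let $h_\xi=\operatorname{sgn}\xi_i$ on the $i$-th interval. The map $\xi\mapsto J^mh_\xi\in C[0,1]$ is odd and continuous.

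The functions $1,r^2,\dots,r^{2(m+N-1)}$ form a Haar system on $[0,1]$. So the best uniform approximation $p_\xi$ to $J^mh_\xi$ from their span is unique, and it is odd and continuous in $\xi$. By the Borsuk--Ulam theorem there is a $\xi$ for which the $N$ coefficients of $r^{2m},\dots,r^{2(m+N-1)}$ in $p_\xi$ vanish.

Then $g=J^mh_\xi-p_\xi$ satisfies $\Delta^mg=h_\xi$, and so $d=\max|g|>0$. By Chebyshev's alternation theorem, $g$ takes the values $\pm d$ alternately at $m+N+1$ points. One of the functions $\pm d^{-1}g(d^{1/(2m)}r)$ is the required polyspline.
\end{proof}

\begin{lemma}\label{compare}
Let $E$ be a Chebyshev polyspline of index $N$ and radius $R$.
\begin{enumerate}
\item[(i)] If $f\in\V(R)$, $|f|\le1$ and $|\Delta^mf|\le1$, then $(-\Delta)^kf(0)\le(-\Delta)^kE(0)$ for $0<k<m$.
\item[(ii)] Any Chebyshev polyspline $E^*$ of index $N^*\ge N$ has radius $R^*\ge R$.
\end{enumerate}
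\end{lemma}

\begin{proof}
(i) For $0<\lambda<1$ the function $g=E-\lambda f$ has pattern $m+N$. So $(-\Delta)^kg$ has pattern $m+N-k$ at points of $(0,R)$. Suppose that $(-\Delta)^kg(0)<0$. Adding the point $0$, we see that $-(-\Delta)^kg$ has pattern $m+N-k+1$. Hence $-(-\Delta)^mg$ has pattern $N+1$, outside any given null set. But $\Delta^mg$ and $\Delta^mE$ have the same sign almost everywhere, which contradicts \eqref{nopattern}. Thus $(-\Delta)^kg(0)\ge0$, and we let $\lambda\to1$.

(ii) Suppose that $b=R/R^*>1$, and take $b^{-2m}<\lambda<1$. The function $g(r)=E^*(r)-\lambda E(br)$ lies in $\V(R^*)$ and has pattern $m+N$. So $(-\Delta)^mg$ has pattern $N$. Since $\lambda b^{2m}>1$, its sign at $r$ is that of $-(-\Delta)^mE$ at $br$. This again contradicts \eqref{nopattern}.
\end{proof}

We can now write down the equations for $E$. Part (ii), applied to the restriction of $E$ to $[0,r_{m+N}]$, gives $r_{m+N}=R$. Also $E(0)=1$. Otherwise $b-E$ would have pattern $m+N+1$ for $E(0)<b<1$, against Lemma \ref{rolle} and \eqref{nopattern}. So we may take $r_0=0$. The $m$ coefficients of $p$, the $N$ jumps and the points $r_1<\dots<r_{m+N}$ then satisfy
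\[
E(r_i)=(-1)^i\quad(0\le i\le m+N),\qquad E'(r_i)=0\quad(0<i<m+N).
\]
Conversely, every solution of this system is a Chebyshev polyspline. Indeed, by Rolle's theorem a further zero of $E'$ in $(0,R)$ would give $N+1$ sign changes of $\Delta^mE$. So $E$ is monotone between the $r_i$, and $|E|\le1$.

\subsection{Proof of Theorem \ref{thm-exact}}
\begin{proof}
Lemmas \ref{exist} and \ref{compare} give (i). Together with \eqref{radial}, they also give $R_{N+1}\ge R_N$ and $\kappa_N(k)\ge\kappa_{N+1}(k)\ge K_n(k,m)$.

We claim that $|E_N'|\le C$ on $[0,R_N]$, uniformly in $N$. On $[0,R_0]$ we have $E_N=p(r^2)+J^mh$ with $|h|\le1$ and $|E_N|\le1$. So the coefficients of $p$ are bounded, and the claim holds there. The interval $[R_0/2,R_N]$ is a union of intervals of length $R_0/2$. On each of them $L^m$ is a monic ordinary differential operator with uniformly bounded coefficients. The elementary inequalities $\|g^{(j)}\|\le\epsilon\|g^{(2m)}\|+C_\epsilon\|g\|$, $j<2m$, on such an interval prove the claim.

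Consequently $r_{i+1}-r_i\ge c$, and $R_N\ge c(N+1)$. For large $N$ let $f(x)=\chi(4x/R_N)E_N(x)$, extended by zero. The Leibniz rule and the interior estimate give $\|f\|\le1$ and $\|\Delta^mf\|\le1+C/R_N$. Hence $\kappa_N(k)\le K_n(k,m)(1+C/R_N)$, which proves (ii).

Fix $T>0$ and let $R_N>T$. The number $a$ of points $r_i$ in $[0,T]$ is at most $1+CT$. Apply the mean value theorem $2m$ times, starting from the other $m+N+1-a$ points. This shows that $\Delta^mE_N$ has at least $N-m-a$ sign changes in $(T,R_N)$. So it has at most $m+1+CT$ jumps in $(0,T]$.

We can therefore choose a subsequence along which $E_N$ converges in $C^{2m-1}_{\rm loc}$ to some $E\in\mathcal B$, while $\Delta^mE_N$ converges almost everywhere to a step function with values $\pm1$ and locally finitely many jumps. By (ii), $(-\Delta)^kE(0)=K_n(k,m)$ for all $k$. Finally \eqref{main} forces $\|E\|=1$.
\end{proof}

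\subsection{Proof of Corollary \ref{cor-stechkin}}
We use duality, as in the one-dimensional theory \cite{Stech,Dom}.

\begin{proof}
By \eqref{main}, $|\Delta^kf(0)|\le(1-\theta)K\|f\|+\theta K\|\Delta^mf\|$ for $f\in C_c^\infty$. The Hahn--Banach theorem gives real measures $\sigma,\nu$ of total variations at most $(1-\theta)K$ and $\theta K$ such that
\begin{equation}\label{dual}
(-\Delta)^k\delta_0=\sigma+(-\Delta)^m\nu.
\end{equation}
After averaging over $O(n)$ they are radial. Truncating and mollifying $f$, we obtain $(-\Delta)^kf=\sigma*f+\nu*(-\Delta)^mf$ for all $f\in W^m$.

Evaluate this at $0$ for mollifications of the extremal function $E$, and pass to the limit. The result is $\int E\,d\sigma\ge(1-\theta)K$. So $\sigma$ has total variation $(1-\theta)K$ and is carried by $\{|E|=1\}$. Between jumps of $\Delta^mE$, the function $E$ agrees with a nonconstant function analytic on $(0,\infty)$, and near $0$ it is a nonconstant polynomial. Hence $\{r:|E(r)|=1\}$ is locally finite, and convolution with $\sigma$ has the form $\sum_ib_i\mathcal M_{s_i}$.

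Define $t>0$ by $M=(1-\theta)Kt^{-2k}$. By dilation, the operator $t^{-2k}\sum_ib_i\mathcal M_{ts_i}$ has norm at most $M$ and error at most $\theta Kt^{2(m-k)}$. Conversely, on the function $t^{2m}E(x/t)$ every operator of norm at most $M$ has error at least $Kt^{2(m-k)}-Mt^{2m}=\theta Kt^{2(m-k)}$. This is the stated value.
\end{proof}

\section{Dependence on the dimension}

\subsection{Proof of Theorem \ref{thm-dim}(i)}
\begin{proof}
Write $f(r)=F(t)$ with $t=r^2$, and put $\Theta=t\partial_t$. Since $L=4(\Theta+\frac n2)\partial_t$ and $\partial_t\Theta=(\Theta+1)\partial_t$, we have
\begin{equation}\label{factor}
L^jf=4^j(n/2)_j\prod_{i=0}^{j-1}\Big(1+\frac{\Theta}{n/2+i}\Big)F^{(j)}.
\end{equation}
The operators $H_ag(t)=a\int_0^1s^{a-1}g(st)\,ds$, $a>0$, are commuting contractions of $L^\infty(0,\infty)$. They satisfy $(1+\Theta/a)H_a=I$ and
\begin{equation}\label{hardy}
H_a=H_b\Big(\frac abI+\Big(1-\frac ab\Big)H_a\Big).
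\end{equation}

Suppose that $h_n$ is bounded and
\begin{equation}\label{hn}
F^{(m)}=H_{n/2}H_{n/2+1}\cdots H_{n/2+m-1}h_n.
\end{equation}
Then $t^iF^{(m+i)}$ is bounded for $0\le i\le m$. So \eqref{factor} shows that $f\in\V(R)$ for all $R$, and that
\[
\Delta^mf=4^m(n/2)_m\,h_n(r^2),\qquad \Delta^kf(0)=4^k(n/2)_k\,F^{(k)}(0).
\]
Every radial $f\in W^m$ arises in this way, because $\Delta^mf$ determines $F$ up to a polynomial of degree less than $m$. Therefore
\[
\widetilde K_n(k,m)=\sup\frac{|F^{(k)}(0)|}{\|F\|^{1-\theta}\|h_n\|^\theta},
\]
the supremum being over the bounded nonconstant $F$ of the form \eqref{hn}.

By \eqref{hardy}, such an $F$ also has the form \eqref{hn} in dimension $n+1$, and $\|h_{n+1}\|\le\|h_n\|$. This proves the monotonicity. Since $\|F^{(m)}\|\le\|h_n\|$, we have $\widetilde K_n\le C^+$.

If $F$ is smooth and compactly supported in $[0,\infty)$, then $h_n\to F^{(m)}$ uniformly, by \eqref{factor}. Translation, mollification and truncation show that $C^+$ is the supremum of $|F^{(k)}(0)|\,\|F\|^{\theta-1}\|F^{(m)}\|^{-\theta}$ over these $F$. Hence $\widetilde K_n\to C^+$.
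\end{proof}

\subsection{Proof of Theorem \ref{thm-dim}(ii)}
\begin{proof}
For $m=2$ we have $E_0=2(1-r^2/b)^2-1$ on $r^2\le2b$, where $b=4\sqrt{n(n+2)}$. This gives \eqref{kounchev}, that is, $\widetilde K_n(1,2)\le2$. By part (i), it suffices to show that equality fails for $n=4$ and holds for $n=5$. By \eqref{radial} and rescaling, equality holds if and only if some radial $f$ satisfies
\begin{equation}\label{crit}
0\le f\le1,\qquad|\Delta^2f|\le8n(n+2),\qquad\Delta f(0)=-4n.
\end{equation}

\smallskip\noindent\emph{The case $n=4$.} Suppose that $f$ satisfies \eqref{crit}. Since $\Delta^2r^4=8n(n+2)$,
\[
f=f(0)-2r^2+J^2(\Delta^2f)\le(1-r^2)^2.
\]
As $f(1)\ge0$, we must have $f(0)=1$ and $\Delta^2f=192$ almost everywhere on $(0,1)$. By the positivity of $J$, for $r\ge1$ the function $f$ dominates the solution of $L^2g=-192$ which agrees with $(1-r^2)^2$ to third order at $r=1$. This solution is
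\[
g(r)=-r^4+10r^2-5-24\log r-4r^{-2}.
\]
But $g(\sqrt3)=\frac{44}3-12\log3>1.48$, which contradicts $f\le1$.

\smallskip\noindent\emph{The case $n=5$.} Here $8n(n+2)=280$. Put
\[
P(y)=\frac{25705+228684y^4-389928y^5+162080y^6}{34992},
\]
and define
\[
f(r)=\begin{cases}
(1-r^2)^2,&0\le r\le1,\\
g(r):=-r^4+\frac13\big(22r^2-67+56r^{-1}-8r^{-3}\big),&1\le r\le\frac32,\\
P(\frac52-r),&\frac32\le r\le\frac52,\\
P(0),&r\ge\frac52.
\end{cases}
\]
From either side, $(f,f',f'',f''')$ equals $(0,0,8,24)$ at $r=1$, and
\[
\Big(\frac{983}{1296},\ \frac{289}{162},\ -\frac{1333}{243},\ -\frac{32132}{729}\Big)
\]
at $r=\frac32$. The pieces plainly match to third order at $r=\frac52$ too. So $f$ is $C^3$, and $\Delta f(0)=-20$.

We check that $0\le f\le1$. By Descartes' rule, $3r^4g'=-12r^7+44r^5-56r^2+24$ has at most three positive zeros. It is positive at $0$ and at $\frac32$, increases through zero at $1$, and is negative for large $r$. So one zero lies in $(0,1)$, one is $1$, and one exceeds $\frac32$. Thus $g$ increases from $0$ to $983/1296$ on $[1,\frac32]$.

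Next, $1458P'(y)=y^3(38114-81235y+40520y^2)$. The quadratic factor decreases on $[0,1]$ and changes sign in $(0.74,0.75)$. So $P\ge\min(P(0),P(1))>0$ on $[0,1]$, and the maximum of $P$ is attained in $(0.74,0.75)$. Since $228684-389928y+162080y^2$ also decreases on $[0,1]$,
\[
34992\max_{[0,1]}P\le25705+0.75^4\,\big(228684-389928\cdot0.74+162080\cdot0.74^2\big)<34847.
\]

It remains to bound $\Delta^2f$. It equals $280$, $-280$ and $0$ on the first, second and fourth pieces. On the third piece, with $r=\frac52-y$,
\[
r^3\Delta^2f=r^3P''''-8r^2P'''+8rP''+8P'=:S(y),
\]
where
\begin{align*}
2916\,S(y)={}&7146375-92370300y+272867160y^2\\
&-297773760y^3+132799680y^4-20422080y^5.
\end{align*}
The table lists the coefficients of $S$ and of $280r^3$ in the Bernstein basis of degree $5$ on two intervals of $y$, rounded to the nearest integer.
\[
\begin{array}{c|c|rrrrrr}
[0,2/3]&S&2451&-1773&-1838&-769&206&739\\
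&280r^3&4375&3675&3068&2547&2102&1725\\ \hline
[2/3,1]&S&739&1005&1160&1161&1019&771\\
&280r^3&1725&1537&1366&1211&1071&945
\end{array}
\]
The basis polynomials are nonnegative, so $|S|\le280r^3$. Thus $f$ satisfies \eqref{crit}.
\end{proof}

\section{The best constant for large orders}

In this section $n$ and a number $\delta\in(0,1)$ are fixed. Constants may depend on them, but not on $k$ or $m$. At the end of each argument we let $\delta\to0$.

\subsection{Radial wave packets}
Call a family of functions $u$ \emph{admissible} if its members are holomorphic near the strip $|\re z|\le\delta/2$, are real on the real axis, and satisfy $|u(z)|\le C(1+|z|)^{-2n-2}$ in the strip, with one constant $C$. The \emph{profile} of $u$ is the real function
\[
b(\eta)=\frac1{2\pi}\int_\R u(is)e^{-is\eta}\,ds.
\]
Shifting the contour gives $|b^{(j)}(\eta)|\le Ce^{-\delta|\eta|/2}$ for $j\le2n$. Also $u(z)=\int b(\eta)e^{z\eta}d\eta$ for $|\re z|<\delta/2$. For large $\lambda$ define
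\[
\Pi_\lambda u(r)=\lambda^\alpha\int_\R b(\eta)\,\phi(re^{\eta/\lambda})\,d\eta.
\]
Let $\Pi'_\lambda u$ be defined in the same way with $b(\eta)e^{n\eta/\lambda}$ in place of $b(\eta)$.

\begin{lemma}\label{packet}
Put $s=r/\lambda$. The following hold as $\lambda\to\infty$, uniformly over an admissible family.
\begin{enumerate}
\item[(i)] $\Pi_\lambda u(r)=As^{-\alpha}\re\big(e(r)u(is)\big)+o(1)$, uniformly for $s$ in compact subsets of $(0,\infty)$. The same is true of $\Pi_\lambda'u$.
\item[(ii)] $|\Pi_\lambda u(r)|+|\Pi'_\lambda u(r)|\le Cs^{-\alpha}(1+s)^{-2n}$.
\item[(iii)] If every $u$ vanishes to order $n$ at $0$, then the formula in (i) for $\Pi_\lambda u$ holds uniformly in $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $\lambda$ the integrands, including the factor $\lambda^\alpha$, are bounded by $Cs^{-\alpha}e^{-\delta|\eta|/4}$. For bounded $s$ and $\eta$ we have $re^{\eta/\lambda}=r+s\eta+O(1/\lambda)$. So \eqref{bessel} gives (i).

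The same bound gives (ii) for $s\le1$. For $s>1$ we use $n$ times the identity
\[
s^2\phi(re^{\eta/\lambda})=-e^{-2\eta/\lambda}\Big(\partial_\eta^2+\frac{n-2}\lambda\partial_\eta\Big)\phi(re^{\eta/\lambda})
\]
and integrate by parts.

In (iii), the moments of $b$ of order less than $n$ vanish, and
\[
|\partial_\eta^n\phi(re^{\eta/\lambda})|\le C\lambda^{-n}(1+r)^{n-\alpha}e^{n|\eta|/\lambda}.
\]
Taylor's formula gives $|\Pi_\lambda u(r)|\le C(s+1/\lambda)^{n-\alpha}$. Also $s^{-\alpha}|u(is)|\le C\min(s^{n-\alpha},s^{-\alpha})$. Together with (ii), this shows that both sides of (i) are small when $s$ is small or large.
\end{proof}

The next lemma will let us discard higher harmonics.

\begin{lemma}\label{harmonics}
Fix an integer $l\ge3$ and let $\lambda\to\infty$.
\begin{enumerate}
\item[(i)] If $G=e^{ilr}w(r/\lambda)$, then $\|\chi(D)G\|\to0$, uniformly for $w$ in compact subsets of $C_0(0,\infty)$.
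\item[(ii)] If $G=\lambda^{-1}r^{1-n}e^{ilr}w(r/\lambda)$, then $\|\chi(D)G\|_{L^1(\R^n)}\to0$, uniformly for $w$ in compact subsets of $L^1(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $w\mapsto\chi(D)G$ are bounded uniformly in $\lambda$. So it suffices to treat a single $w\in C_c^\infty(0,\infty)$. Then $(\Delta+l^2)G$ is $O(1/\lambda)$ in the relevant norm. Moreover $\chi(D)G=\psi(D)(\Delta+l^2)G$, where $\psi=\chi/(l^2-|\xi|^2)$ belongs to $C_c^\infty$.
\end{proof}

\subsection{An outer function in the strip}
Let
\[
\Phi(\zeta)=\frac{\Gamma(1-\frac\zeta2)\Gamma(\frac{1+\zeta}2)}{\Gamma(\frac\zeta2)\Gamma(\frac{1-\zeta}2)}=\zeta(1-\zeta)\Psi(\zeta),\qquad
\Psi(\zeta)=\frac{\Gamma(1-\frac\zeta2)\Gamma(\frac{1+\zeta}2)}{4\,\Gamma(1+\frac\zeta2)\Gamma(\frac{3-\zeta}2)}.
\]
Then $\Phi(1-\zeta)=\Phi(\zeta)$, and $|\Phi(iy)|=|y|/2$ for real $y$. In $-1<\re\zeta<2$ the function $\Psi$ is holomorphic, has no zeros, and is positive on the real axis. By Stirling's formula, $|\Psi(\zeta)|\asymp(1+|\zeta|)^{-1}$ for $-\frac12\le\re\zeta\le\frac32$.

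On the strip $0\le\re\zeta\le1$ put
\[
\Lambda(\zeta)=A^{-1}(4/\pi)^\zeta\big(4m\Phi(\zeta)\big)^\alpha,
\]
with the branch that is positive on $(0,1)$. The asymptotic formula in Theorem \ref{thm-asym} says that $K_n(k,m)=(1+o(1))\Lambda(\theta)$. Clearly
\begin{equation}\label{order}
\Lambda(\theta)\asymp\big(m\theta(1-\theta)\big)^\alpha\asymp\min(k,m-k)^\alpha.
\end{equation}
Put $\theta_0=\theta$, $\theta_1=1-\theta$ and $\lambda_j=2m\theta_j$, so that $\lambda_0=2k$ and $\lambda_1=2(m-k)$. On the two boundary lines,
\begin{equation}\label{boundary}
|\Lambda(j+i\theta_js)|=(4/\pi)^jA^{-1}\lambda_j^\alpha|s|^\alpha,\qquad j=0,1,\quad s\in\R.
\end{equation}

We need to regularize $\Lambda$ and $1/\Lambda$. For $\gamma>0$ let
\[
\omega_\gamma(z)=\Big(\frac z{z+\delta}\Big)^\gamma(1+\delta z)^{-3n-2},\qquad
\Omega_\gamma(\zeta)=\omega_\gamma\Big(\frac\zeta\theta\Big)\,\omega_\gamma\Big(\frac{1-\zeta}{1-\theta}\Big).
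\]
We have $|\omega_\gamma|\le1$ for $\re z\ge0$, so $|\Omega_\gamma|\le1$ on the strip. The value $\Omega_\gamma(\theta)=\omega_\gamma(1)^2$ is independent of $k,m$ and tends to $1$ as $\delta\to0$. Define $U=\Lambda\,\Omega_{n-\alpha}$ and $V=\Omega_\alpha/\Lambda$.

\begin{lemma}\label{admissible}
The functions
\[
u_j(z)=\lambda_j^{-\alpha}U(j+\theta_jz),\qquad v_j(z)=\lambda_j^{\alpha}V(j+\theta_jz),\qquad j=0,1,
\]
extend holomorphically to form an admissible family as $k$ and $m$ vary. Each $u_j$ vanishes to order $n$ at $0$.
\end{lemma}

\begin{proof}
We have
\[
\lambda_0^{-\alpha}\Lambda(\theta z)=z^\alpha\cdot A^{-1}(4/\pi)^{\theta z}\big(2(1-\theta z)\Psi(\theta z)\big)^\alpha.
\]
For $|\re z|\le\frac12$ the factor after $z^\alpha$ is holomorphic, and its modulus is bounded above and below uniformly in $\theta$. The factors $\omega_\gamma((1-\theta z)/(1-\theta))$ are holomorphic and bounded by $1$ there. What remains of $u_0$ and $v_0$ is, respectively,
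\[
z^n(z+\delta)^{\alpha-n}(1+\delta z)^{-3n-2}\qquad\text{and}\qquad(z+\delta)^{-\alpha}(1+\delta z)^{-3n-2}.
\]
These functions have the required properties. The case $j=1$ follows in the same way from $\Phi(1-\zeta)=\Phi(\zeta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-asym}}
\begin{proof}
Fix an integer $Q\ge2$. Below, $o(1)$ refers to $\min(k,m-k)\to\infty$ with $\delta$ and $Q$ fixed. In this limit $\lambda_0,\lambda_1\to\infty$.

\smallskip\noindent\emph{The lower bound.} The function $U$ is holomorphic and $O(|\zeta|^{-2})$ in a strip slightly wider than $0\le\re\zeta\le1$. So there is a real function $a$, with $a(\eta)(1+e^{2m\eta})$ integrable, such that $U(\zeta)=\int a(\eta)e^{2m\zeta\eta}d\eta$ for $0\le\re\zeta\le1$. Put
\[
f(r)=\int_\R a(\eta)\,\phi(re^\eta)\,d\eta.
\]
Applying $-\Delta$ multiplies $a$ by $e^{2\eta}$. Hence $f\in W^m$, and a change of variable gives
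\[
(-\Delta)^kf(0)=U(\theta),\qquad f=\Pi_{\lambda_0}u_0,\qquad(-\Delta)^mf=\Pi_{\lambda_1}u_1.
\]
Lemma \ref{packet}(iii) and \eqref{boundary} show that $\|f\|\le1+o(1)$ and that, uniformly in $r$,
\[
(-\Delta)^mf=\frac4\pi\re\big(e(r)w(r/\lambda_1)\big)+o(1),\qquad w(s)=\frac\pi4As^{-\alpha}u_1(is).
\]
Here $|w|\le1$ by \eqref{boundary}. By Lemma \ref{admissible} and Cauchy's estimates, the functions $w$ stay in a compact subset of $C_0(0,\infty)$.

We remove the factor $4/\pi$ by adding higher harmonics. Consider the Fej\'er mean $\sum c_l\cos lt$ of $\operatorname{sgn}\cos t$, where $l$ runs over the odd integers with $1\le l<Q$. It is bounded by $1$, and $c_1=\frac4\pi(1-\frac1Q)$. By the maximum principle, $|\sum c_l\re z^l|\le1$ for $|z|\le1$. Put
\[
G=\sum_{l\ge3}c_l\re\big[(e(r)w(r/\lambda_1))^l\big],\qquad g=|D|^{-2m}(1-\chi(D))G.
\]
By \eqref{eps}, $\|g\|\le\varepsilon_m\|G\|=o(1)$ and $\|\Delta^kg\|\le\varepsilon_{m-k}\|G\|=o(1)$. By Lemma \ref{harmonics}(i), $(-\Delta)^mg=G+o(1)$ uniformly. Therefore $f_1=(1-\frac1Q)f+g$ satisfies
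\[
\|f_1\|\le1+o(1),\quad\|\Delta^mf_1\|\le1+o(1),\quad(-\Delta)^kf_1(0)=\Big(1-\frac1Q\Big)U(\theta)+o(1).
\]
Since $U(\theta)=\omega_{n-\alpha}(1)^2\Lambda(\theta)$, letting $Q\to\infty$ and $\delta\to0$ gives
\[
\liminf K_n(k,m)/\Lambda(\theta)\ge1.
\]

\smallskip\noindent\emph{The upper bound.} For $F$ bounded and holomorphic on the closed strip, Poisson's formula \cite[Ch.~V]{SW} reads
\[
F(\theta)=\sum_{j=0}^1\int_\R F(j+i\theta_js)\,p_j(is)\,ds,\qquad
p_j(z)=\frac{\theta_j\sin\pi\theta_j}{2(\cos\pi\theta_jz-\cos\pi\theta_j)}.
\]
The functions $p_j(is)$ are positive and even, with integrals $1-\theta_j$. For $|\re z|\le\frac12$ we have
\[
|\cos\pi\theta_jz-\cos\pi\theta_j|=2\,\Big|\sin\frac{\pi\theta_j(1+z)}2\,\sin\frac{\pi\theta_j(1-z)}2\Big|\ge c\,\theta_j^2.
\]
So the $p_j$ are uniformly bounded there, and the functions $d_j(z)=v_j(-z)p_j(z)$ form an admissible family. Let $b_j$ be their profiles. Taking $F(\zeta)=|\xi|^{2m\zeta}V(\zeta)$, we obtain
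\begin{equation}\label{symbols}
V(\theta)|\xi|^{2k}=\psi_0(\xi)+|\xi|^{2m}\psi_1(\xi),\qquad\psi_j(\xi)=2\pi\lambda_j^{-\alpha}\,b_j(\lambda_j\log|\xi|).
\end{equation}
By Fourier inversion in polar coordinates, the kernel of $\psi_j(D)$ is
\[
(2\pi)^{1-n}|S^{n-1}|\,\lambda_j^{-n}\,\Pi'_{\lambda_j}d_j(r).
\]
It is integrable by Lemma \ref{packet}(ii).

Let $f\in\mathcal B$, and put $h_0=f$ and $h_1=(-\Delta)^mf$. Apply \eqref{symbols} to $f$ and evaluate at the origin. Lemma \ref{packet}(i),(ii) and the identity $(2\pi)^{1-n}|S^{n-1}|^2=4/A^2$ give, uniformly in $f$,
\begin{equation}\label{twoterms}
V(\theta)(-\Delta)^kf(0)=I_0+I_1+o(1),\qquad I_j=\int_0^\infty\re\big(e(\lambda_js)w_j(s)\big)h_j(\lambda_js)\,ds,
\end{equation}
where $w_j(s)=4A^{-1}s^\alpha d_j(is)$. By admissibility the $w_j$ stay in a compact subset of $L^1(0,\infty)$. By \eqref{boundary}, $|w_j(s)|\le4(\pi/4)^jp_j(is)$. Hence
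\[
\|w_0\|_{L^1}\le2(1-\theta),\qquad\|w_1\|_{L^1}\le\frac\pi2\,\theta.
\]

For $w\in L^1(0,\infty)$ put $w^{[l]}=|w|e^{il\arg w}$. The map $w\mapsto w^{[l]}$ is continuous on $L^1$. So for every continuous $2\pi$-periodic $q$,
\begin{equation}\label{average}
\int_0^\infty|w_j(s)|\;q\Big(\lambda_js-\frac{\pi\alpha}2+\arg w_j(s)\Big)ds=\frac{\|w_j\|_{L^1}}{2\pi}\int_0^{2\pi}q(t)\,dt+o(1).
\end{equation}
Indeed, for trigonometric polynomials this is the Riemann--Lebesgue lemma, which is uniform on compact subsets of $L^1$. The general case follows by approximation. Taking $q(t)=|\cos t|$, we get
\[
|I_1|\le\frac2\pi\|w_1\|_{L^1}+o(1)\le\theta+o(1).
\]

For $I_0$ we can do better, because $f$ has almost no high frequencies: $\|(1-\chi(D))f\|\le\varepsilon_m$ by \eqref{eps}. For $l\ge3$, the integral
\[
\int_0^\infty e^{il\lambda_0s}\,w_0^{[l]}(s)f(\lambda_0s)\,ds
\]
is a constant multiple of $\int_{\R^n}Gf\,dx$, with $G$ as in Lemma \ref{harmonics}(ii). Splitting $f=\chi(D)f+(1-\chi(D))f$, we see that it is $o(1)$. Let $F_Q$ be the Fej\'er kernel with mean $1$, and put
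\[
q(t)=\frac{F_Q(t)-F_Q(t+\pi)}4=\sum_{\substack{1\le l<Q\\ l\text{ odd}}}\Big(1-\frac lQ\Big)\cos lt.
\]
The mean of $|q|$ is at most $\frac12$. We have just shown that
\[
\Big(1-\frac1Q\Big)I_0=\int_0^\infty|w_0(s)|\;q\Big(\lambda_0s-\frac{\pi\alpha}2+\arg w_0(s)\Big)f(\lambda_0s)\,ds+o(1).
\]
Applying \eqref{average} to $|q|$ gives $(1-\frac1Q)|I_0|\le1-\theta+o(1)$.

Now \eqref{radial} and \eqref{twoterms} yield $V(\theta)K_n(k,m)\le(1-\frac1Q)^{-1}+o(1)$. Since $V(\theta)=\omega_\alpha(1)^2/\Lambda(\theta)$, letting $Q\to\infty$ and $\delta\to0$ gives
\[
\limsup K_n(k,m)/\Lambda(\theta)\le1.
\]
This proves the asymptotic formula.

\smallskip\noindent\emph{The order for all $k$ and $m$.} In view of \eqref{order} and $K_n(k,m)\ge1$, it remains to bound $K_n(k,m)$ when $\min(k,m-k)$ is bounded. For every $t>0$,
\[
K_n(k,m)\le\big\||\xi|^{2k}\chi(t\xi)\big\|_*+\big\||\xi|^{-2(m-k)}(1-\chi(t\xi))\big\|_*,
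\]
and the second term equals $t^{2(m-k)}\varepsilon_{m-k}$. If $k$ is bounded, take $t=1$ and use \eqref{eps}. If $m-k$ is bounded, take $t=4$; the first term is then at most $Ck^n4^{-k}$.
\end{proof}

\section{Concluding Remarks}

\noindent{\bf 1.} By \eqref{dual} and dilation, \eqref{main} holds with the same constant in $L^p(\R^n)$ for $1\le p<\infty$. This parallels Stein's extension \cite{Stein} of Kolmogorov's theorem. We do not claim sharpness there. For $p=2$ the best constant is $1$.

\medskip\noindent{\bf 2.} Radial extremal functions need not be unique. The function constructed for $n=5$ in Section 4 equals a constant in $(0,1)$ for $r\ge\frac52$, and it remains extremal after any small smooth perturbation with compact support in that region.

\medskip\noindent{\bf 3.} For $n=2,3,4$, Theorem \ref{thm-exact} determines $K_n(1,2)$ as a limit, and Theorem \ref{thm-dim} shows that it is smaller than the bound \eqref{kounchev}. We do not know a closed form for these three numbers.

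\end{document}
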